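# Modelling $W^+W^-$ production with rapidity gaps in and beyond the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We improve and extend the Bailey–Harland-Lang calculation of semi-exclusive $W^+W^-$ production. That calculation joins a gauge-dependent structure function term to a leading order parton-level one at a fixed scale, and is limited to the Standard Model. We show that hypercharge exchange isolates the photon pole in a gauge-independent way. This gives a formula for the elastic and dissociative channels with no transition scale, in which the pole terms contain all factorizable QCD corrections. We then derive the complete contribution of dimension-8 quartic operators. For twelve of the fifteen CP-even operators fitted by CMS, the single dissociative rate follows exactly from a replacement of the structure functions, and obeys bounds that do not depend on the parton distributions. The other three are given in closed form at high mass. Elastic production constrains only six combinations of these couplings, whereas single dissociation constrains all fifteen. We also find that applying elastic weights to dissociative events, as is done at present, overestimates the signal for six operators.

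## 1 Introduction

Requiring a rapidity gap around a $W$ pair selects events in which the two protons exchange only electroweak bosons. Both protons may stay intact (EL), or one (SD) or both (DD) may dissociate. The sum of these channels has been measured by ATLAS [1] and CMS [2], and is a direct probe of quartic gauge couplings.

The reference prediction is that of Bailey and Harland-Lang [3]. They showed that the photon-initiated (PI) graphs are insufficient: the remaining graphs raise the vetoed SD and DD rates by about 35% and 80%. Their hybrid method uses the structure function (SF) approach [4–6] for the PI graphs below $Q^2=1\,{\rm GeV}^2$ and in the resonance region, and leading order (LO) quark amplitudes elsewhere. Later work has added electroweak corrections to elastic production [7,8] and a treatment of dissociation in Herwig [9]. Dimension-8 operators in the $\gamma\gamma$ channel were studied in [10].

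Three limitations remain.

1. The SF term is gauge dependent. In [3] this is left as an open question, with a 0.5% uncertainty on the elastic rate.
2. Above the transition scale even the photon pole is treated at LO, with a $K$-factor taken from $F_2$.
3. The result holds only in the Standard Model (SM). It is stressed in [3] that an effective field theory (EFT) analysis may need a full treatment of every channel. CMS [2] assume instead that the relative EFT effect is the same in all three.

We address all three here. Our starting point is the observation in [3] that the energy growth of the fusion graphs cancels for right-handed quarks. We turn this into a decomposition valid for the proton itself, related in spirit to the gauge-invariant classes of [11]. The use of SFs for new physics in boson fusion goes back at least to [12]. At high mass we use the electroweak boson densities of [13,14], with a cutoff fixed by the veto as in [15].

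The results are analytic. We give no new number for the SM fiducial cross section, and we do not reduce its leading uncertainty, which comes from the survival factor.

In Section 2 we derive the gauge-independent formula, and in Section 3 we include quartic operators. Sections 4 and 5 deal with survival effects and uncertainties. In Section 6 we compare with the CMS analysis, and in Section 7 we conclude.

## 2 Modelling $W^+W^-$ production

### 2.1 The structure function approach

Proton $i$ turns into a system $X_i$ of the same charge and gives up momentum $q_i$, with $Q_i^2=-q_i^2$. As in [3], we work at lowest order in the electroweak couplings, with massless quarks and on-shell $W$ bosons. We omit hard gluon exchange between the beams, and treat charge exchange as a background.

The quarks couple through

$$
\mathcal L=g\,W^a\!\cdot J^a+g'B\cdot(J^\gamma-J^3),\qquad W^3=s_WA+c_WZ,\quad B=c_WA-s_WZ .
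$$

The $Z$ current is $J^Z=J^3-s_W^2J^\gamma$. For a quark of charge $e_q$ its vector and axial couplings are $v_q=T_3/2-s_W^2e_q$ and $a_q=T_3/2$. We take $s_W^2=0.231$ and define

$$
r=\frac{Q^2}{Q^2+M_Z^2},\qquad \eta_\gamma=1,\qquad \eta_Z=\frac{r}{s_Wc_W}.
$$

With $j_i^a=\langle X_i|J^a|p_i\rangle$, a fusion amplitude has the form

$$
T=\frac{e^2}{Q_1^2Q_2^2}\sum_{a,b=\gamma,Z}\eta_a(Q_1^2)\,\eta_b(Q_2^2)\;j_1^{a\mu}j_2^{b\nu}M^{ab}_{\mu\nu}. \tag{1}
$$

Summing $j^{a\mu}j^{a'\nu*}$ over $X_i$ at fixed $q_i$ gives $4\pi W^{aa',\mu\nu}$, the hadronic tensor of deep inelastic scattering. Hence

$$
\sigma=\frac{(4\pi e^2)^2}{2s}\int\frac{d^4q_1\,d^4q_2}{(2\pi)^8}\frac{d\Phi_{WW}}{Q_1^4Q_2^4}\sum\eta_a\eta_{a'}\eta_b\eta_{b'}\,W_1^{aa',\mu\mu'}W_2^{bb',\nu\nu'}M^{ab}_{\mu\nu}M^{a'b'*}_{\mu'\nu'}, \tag{2}
$$

where $d\Phi_{WW}$ is the two-body phase space, including momentum conservation. This holds to all orders in QCD on each proton.

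Let $\xi$ be the fraction of the proton momentum carried by the boson, $x$ the Bjorken variable, and $z=\xi/x$. The outgoing quark has $p_\perp^2=(1-z)Q^2$ and light-cone momentum $(1-z)x\sqrt s$. Requiring its rapidity to exceed $\delta=2.5$ therefore gives

$$
Q^2<Q_m^2=(1-z)\,x^2s\,e^{-2\delta}. \tag{3}
$$

### 2.2 Hypercharge exchange

Let $iS_i[W,B]$ be the connected amplitude for $p_i\to X_i$ in external electroweak fields. Its terms with two or more currents describe all emissions from the quark lines. The current Ward identities state that $S_i$ is gauge invariant.

The complete amplitude $T[S_1,S_2]$ is the coefficient of $\epsilon_1\epsilon_2$ in the on-shell tree amplitude of the action

$$
S_{\rm bosonic}+\epsilon_1S_1+\epsilon_2S_2 .
$$

It is therefore bilinear in $S_1$ and $S_2$, and is gauge independent whenever both are gauge invariant. We split

$$
S_i=S_i^Y+S_i^R,\qquad S_i^Y=g'\!\int d^4x\;B_\mu\,\langle X_i|J^{\gamma\mu}|p_i\rangle . \tag{4}
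$$

Thus $S^Y$ couples the *electromagnetic* current to the *hypercharge* field. This split has two properties.

**Both terms are gauge invariant.** The field $B$ is an $SU(2)$ singlet and changes by a gradient under $U(1)_Y$. Since $J^\gamma$ is conserved, $S^Y$ is invariant, and hence so is $S^R$. Each term in

$$
T=T^{YY}+T^{YR}+T^{RY}+T^{RR} \tag{5}
$$

is then separately gauge independent, to all orders in QCD.

**$S^R$ gives no photon pole.** In a tree graph, a line carries the whole momentum $q_i$ only if it is the sole line attached to proton $i$. The one-current part of $S^R$ is

$$
j^3\cdot(gW^3-g'B)=\frac{e}{s_Wc_W}\,j^3\cdot Z ,
$$

which contains no photon.

We can evaluate $T^{YY}$ in the unitary gauge. Since $g'B=e\,[A-(s_W/c_W)Z]$, the source emits a $Z$ with weight $-(s_W/c_W)\,r$ relative to the photon. In the SM,

$$
M^{\gamma Z}=M^{Z\gamma}=\frac{c_W}{s_W}M^{\gamma\gamma},\qquad M^{ZZ}=\frac{c_W^2}{s_W^2}M^{\gamma\gamma}+M^H,
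$$

where $M^H$ is the Higgs exchange graph. Adding the four terms gives

$$
T^{YY}=\frac{e^2\,j_1^{\gamma\mu}j_2^{\gamma\nu}}{Q_1^2Q_2^2}\left[(1-r_1)(1-r_2)M^{\gamma\gamma}_{\mu\nu}+\frac{s_W^2}{c_W^2}\,r_1r_2\,M^H_{\mu\nu}\right]. \tag{6}
$$

The bracket is the combination that arises for right-handed quarks, whose energy growth was shown to cancel in [3]. Equation (6) is a covariant, gauge-independent definition of the PI amplitude. It needs only the electromagnetic SFs, and no axial gauge vector.

### 2.3 Subtraction in place of a transition scale

Squaring (5) gives the identity

$$
\sigma=\sigma_{YY}+\sigma_{Y\Delta}+\sigma_{\Delta Y}+\sigma_{\Delta\Delta}, \tag{7}
$$

with integrands

$$
\begin{aligned}
YY&:\ |T^{YY}|^2,\\
Y\Delta&:\ |T^{YY}+T^{YR}|^2-|T^{YY}|^2,\\
\Delta Y&:\ |T^{YY}+T^{RY}|^2-|T^{YY}|^2,\\
\Delta\Delta&:\ |T|^2-|T^{YY}+T^{YR}|^2-|T^{YY}+T^{RY}|^2+|T^{YY}|^2 .
\end{aligned}
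$$

A beam labelled $Y$ enters through one electromagnetic current in both the amplitude and its conjugate. Its sum over $X_i$ is therefore exactly $W^{\gamma\gamma}$, in the elastic, resonance and continuum regions alike.

A beam labelled $\Delta$ enters through $S^YS^{R*}+S^RS^{Y*}+S^RS^{R*}$. We evaluate this with LO quarks, and now show that it needs no cut on $Q^2$.

Fix $0<z<1$ and consider the quark current $j^\mu=\bar u(p')\gamma^\mu u(p)$, which is smooth in $q_\perp$. At $q_\perp=0$ we have $p'=(1-z)p$, so that $j^\mu\propto q^\mu$. The photon attaches to an amplitude $M_\mu$ that obeys $q\cdot M=0$, because all its vertices are gauge invariant. It follows that

$$
\frac{j\cdot M}{Q^2}=\frac{c\cdot q_\perp}{Q^2}+O(1),\qquad Q^2=\frac{q_\perp^2}{1-z},
$$

with $c$ independent of $q_\perp$.

The $R$ amplitude has no pole, so the $\Delta$ integrand behaves at worst as $dQ^2/Q$, which is integrable. Moreover, the $1/Q$ term is odd in $q_\perp$. It drops out of the azimuthal integral for any smooth selection, and the region $Q<Q_0$ contributes only at order $Q_0^2/M_W^2$. The other collinear configuration, $\gamma\to q\bar q$, is removed by the veto [3].

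Each term of (7) is thus finite and gauge independent. Every logarithm generated by a photon pole belongs to a $Y$ beam, where it carries the full SFs. The LO approximation affects only the $\Delta$ terms, whose parton distributions (PDFs) can be evaluated at a scale of order $M_W$.

This is a gain in formal accuracy. The photon flux is proportional to [13]

$$
[1+(1-z)^2]F_2-z^2F_L .
$$

An LO calculation reweighted with $F_2$ misses the second term over the whole range $Q^2>1\,{\rm GeV}^2$. At fixed $Q^2$, integration over $z$ shows that this term lowers the momentum carried by photons by the fraction $\tfrac14\int F_L\,dx\big/\int F_2\,dx$. Equation (7) includes it.

### 2.4 Elastic production

Inserting elastic currents in (6) gives an exactly gauge-independent elastic amplitude. No two-current hadronic input is needed to restore gauge invariance.

The result differs from the unitary gauge PI amplitude only through $r_1$ and $r_2$, which are about $10^{-5}$ for $Q^2\sim0.1\,{\rm GeV}^2$. The 0.5% spread between gauges reported in [3] is therefore not an intrinsic ambiguity.

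The elastic $R$ terms are separate physical corrections with no photon pole. By analogy with Section 2.3 we expect them to be of relative order $Q^2/M_W^2$, but we have not computed them.

## 3 Anomalous quartic couplings

### 3.1 The complete anomalous amplitude

We add $\sum_i f_i\mathcal O_i$ to the Lagrangian, using the dimension-8 basis of [16] and absorbing $\Lambda^{-4}$ in $f_i$. Fifteen of its operators generate a $W^+W^-$ vertex with a photon. Operators $T0$–$T3$ contain four $SU(2)$ field strengths, while $T4$–$T7$ contain two of these and two $B_{\mu\nu}$. With $\hat W=W^a\sigma^a/2$, the other seven are

$$
\begin{aligned}
\mathcal O_{M0}&={\rm Tr}[\hat W_{\mu\nu}\hat W^{\mu\nu}]\,(D_\beta\Phi)^\dagger D^\beta\Phi, &
\mathcal O_{M1}&={\rm Tr}[\hat W_{\mu\nu}\hat W^{\nu\beta}]\,(D_\beta\Phi)^\dagger D^\mu\Phi,\\
\mathcal O_{M2}&=B_{\mu\nu}B^{\mu\nu}\,(D_\beta\Phi)^\dagger D^\beta\Phi, &
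\mathcal O_{M3}&=B_{\mu\nu}B^{\nu\beta}\,(D_\beta\Phi)^\dagger D^\mu\Phi,\\
\mathcal O_{M4}&=(D_\mu\Phi)^\dagger\hat W_{\beta\nu}D^\mu\Phi\,B^{\beta\nu}, &
\mathcal O_{M5}&=(D_\mu\Phi)^\dagger\hat W_{\beta\nu}D^\nu\Phi\,B^{\beta\mu}+{\rm h.c.},\\
\mathcal O_{M7}&=(D_\mu\Phi)^\dagger\hat W_{\beta\nu}\hat W^{\beta\mu}D^\nu\Phi .
\end{aligned}
$$

The operators are gauge invariant, so (5) and (7) continue to hold. The cross section is $\sigma^{(0)}+\sigma^{(1)}+\sigma^{(2)}$, ordered in powers of $f_i$.

Every new vertex has at least four legs. Removing it splits a tree graph into at least four pieces, each of which must contain one of the four external objects: two protons and two $W$ bosons. The vertex therefore has exactly four legs, with one object on each.

The *complete* anomalous amplitude is thus (1), with $M^{ab}$ equal to the contact vertex $V^{ab}$. Emission from the quark lines does not contribute. The quadratic term $\sigma^{(2)}$, which largely drives the present limits, is given exactly by (2). The interference $\sigma^{(1)}$ follows from (7).

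Suppose that the neutral legs enter only through the field $A+\kappa Z$. The sum over $a$ in (1) then replaces $J^\gamma$ by $J^\gamma+k\,rJ^Z$, with $k=\kappa/(s_Wc_W)$. The complete result is the PI one with

$$
F_n^{\gamma\gamma}\;\to\;F_n^{\gamma\gamma}+2kr\,F_n^{\gamma Z}+k^2r^2F_n^{ZZ},\qquad n=2,L,3 . \tag{8}
$$

In our normalization the LO coefficients of $x(q+\bar q)$ in these three $F_2$ are $e_q^2$, $e_qv_q$ and $v_q^2+a_q^2$. There are two cases:

- For $T0$–$T3$ the neutral field is $W^3$, so $k=k_W=1/s_W^2$.
- For $T4$–$T7$, $M2$ and $M3$ it is $B$, so $k=k_B=-1/c_W^2$.

In SD production the elastic beam supplies a photon, which can enter only through a field strength. For $M0$ and $M1$ the trace then forces the other neutral leg to be $W^3$, so these also obey (8) with $k=k_W$.

Equation (8) holds at all virtualities and for any cuts on the $W$ decay products. It applies equally to CP-odd operators with the same field content.

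### 3.2 Bounds for single dissociation

Let $\rho$ be the ratio of the complete SD value of $\sigma^{(2)}$ to its PI approximation. We neglect elastic $Z$ exchange and make two assumptions.

First, the vertex conserves CP, and the selection is symmetric under charge conjugation and under reflection in planes containing the beams. After integration over the central final state, the tensor multiplying $W_2^{\mu\nu}$ is then built from the metric, $p_1$, $p_2$ and $q_2$. Its contraction with $\epsilon^{\mu\nu\alpha\beta}q_{2\alpha}p_{2\beta}$ vanishes, so $F_3$ drops out.

Second, the symmetric part of the hadronic tensor is flavour diagonal:

$$
W^{\gamma\gamma}=\sum_qe_q^2\,w_q,\qquad W^{\gamma Z}=\sum_qe_qv_q\,w_q,\qquad W^{ZZ}=\sum_q(v_q^2+a_q^2)\,w_q . \tag{9}
$$

Here $w_q$ is the positive semidefinite tensor of the vector current of flavour $q$. For complete massless doublets, (9) holds at leading twist through NNLO, since off-diagonal terms start at $\alpha_s^3$ [17]. Below $1\,{\rm GeV}^2$, where it may fail, $r$ is at most about $10^{-4}$.

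Let $\|\cdot\|_q$ be the seminorm defined by contraction with $w_q$ and the elastic tensor, and set $N_q=v_q^2+a_q^2$. The integrand of (2) is a sum over flavours of

$$
\begin{aligned}
&\|e_qV^{\gamma\gamma}+\eta_Zv_qV^{\gamma Z}\|_q^2+\eta_Z^2a_q^2\,\|V^{\gamma Z}\|_q^2\\
&\qquad=N_q\Big\|\eta_ZV^{\gamma Z}+\frac{e_qv_q}{N_q}V^{\gamma\gamma}\Big\|_q^2+\frac{a_q^2}{N_q}\,e_q^2\|V^{\gamma\gamma}\|_q^2 .
\end{aligned}
$$

The PI integrand is $e_q^2\|V^{\gamma\gamma}\|_q^2$. Since $v_u=0.096$, $v_d=-0.173$ and $|a_q|=1/4$, any CP-conserving combination of operators obeys

$$
\rho\ \ge\ \min_q\frac{a_q^2}{N_q}=0.676 . \tag{10}
$$

For the operators covered by (8), $\rho$ is an average, with positive weights, of

$$
1+2kr\,\frac{v_q}{e_q}+k^2r^2\frac{N_q}{e_q^2},\qquad 0\le r<1 . \tag{11}
$$

We have $v_q/e_q>0$ for every flavour, and $k_W>|k_B|$. Thus (11) is at least one for $k_W$, and is never smaller for $k_W$ than for $k_B$. It is also convex in $r$, so its maximum lies at an end point. For $k_B$, the values at $r=1$ are 0.898 for up-type quarks and 1.057 for down-type quarks. Therefore

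$$
\rho_W\ge\max(1,\rho_B),\qquad 0.676\le\rho_B\le1.057 . \tag{12}
$$

These bounds do not depend on the PDFs or on the size of the gap. The two limits on $\rho_B$ are approached for down-type quarks at $r=0.48$ and $r\to1$. They cannot be tightened without information on the weights.

### 3.3 The high-mass limit

Let $\hat s$ and $y$ be the squared mass and rapidity of the pair, with $y$ measured along the dissociating beam. Equation (3) gives

$$
\frac{Q_m^2}{\hat s}=\frac{1-z}{z^2}\,e^{2(y-\delta)},
$$

which is 0.013 for $z=1/2$ and $y=0$. The veto thus supplies a physical cutoff well below the hard scale. We now work at leading power in $Q^2/\hat s$ and $M_Z^2/\hat s$, and sum over the $W$ decays.

After azimuthal integration the hadronic tensor is diagonal in the boson helicity. The scalar polarization vector is $q^\mu/Q+O(Q/\sqrt{\hat s})$, so its field strength is negligible. It does contribute through $D_\mu\Phi$, where $M_ZZ_\mu$ takes the place of the Goldstone gradient $\partial_\mu G^0$. The scalar amplitude is therefore $M_Z/Q$ times the Goldstone amplitude.

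The standard transverse and scalar projections of $W^{\mu\nu}$ [3,14] then give the densities

$$
\begin{aligned}
\xi\varphi_T^{ab}&=\frac{\alpha}{2\pi}\int_\xi^1\frac{dz}{z}\int^{Q_m^2}\frac{dQ^2}{Q^2}\,\eta_a\eta_b\left\{[1+(1-z)^2]F_2^{ab}-z^2F_L^{ab}\right\},\\
\xi\varphi_L&=\frac{\alpha}{2\pi}\int_\xi^1\frac{dz}{z}\int^{Q_m^2}\frac{dQ^2}{Q^2}\,\eta_Z^2\,\frac{M_Z^2}{Q^2}\left\{2(1-z)F_2^{ZZ}+\tfrac12z^2F_L^{ZZ}\right\}.
\end{aligned} \tag{13}
$$

Proton mass terms matter only in $\varphi_T^{\gamma\gamma}$, where they are included as in [13]. We define

$$
\beta_1=s_Wc_W\frac{\varphi_T^{\gamma Z}}{\varphi_T^{\gamma\gamma}},\qquad
\beta_2=s_W^2c_W^2\frac{\varphi_T^{ZZ}}{\varphi_T^{\gamma\gamma}},\qquad
\lambda=\frac{\varphi_L}{\varphi_T^{\gamma\gamma}},
$$

and

$$
\rho(k)=1+2k\beta_1+k^2\beta_2 .
$$

Then $\rho_W=\rho(k_W)$ and $\rho_B=\rho(k_B)$.

The three remaining operators also receive contributions from $\gamma Z_L\to W_TW_L$. With $k_G=(k_W+k_B)/2$, the amplitudes of Appendix A give

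$$
\begin{aligned}
\rho_{M4}&=\rho(k_G)+\frac{\lambda}{2s_W^2}\,\frac{\hat t^4+\hat u^4}{\hat s^4},\\
\rho_{M5}&=\rho(k_G)+\frac{\lambda}{2s_W^2}\,\frac{\hat t^4+\hat u^4+4\hat s^2(\hat t^2+\hat u^2)}{\hat s^4+4\hat t^2\hat u^2},\\
\rho_{M7}&=\rho(k_W)+\frac{2\lambda}{s_W^2}\,\frac{\hat t^2(\hat s-\hat u)^2+\hat u^2(\hat s-\hat t)^2}{\hat s^4+4\hat t^2\hat u^2}.
\end{aligned} \tag{14}
$$

For rates integrated over the scattering angle, the coefficients of $\lambda/s_W^2$ are $1/5$, $23/17$ and $32/17$, respectively.

### 3.4 Blind directions

The pairs $(T0,T5)$, $(T1,T6)$, $(T2,T7)$ and $(T3,T4)$ each share one Lorentz structure. For a neutral field strength $F$, these are

$$
(F\!\cdot\!F)(W^+\!\cdot\!W^-),\quad (F\!\cdot\!W^+)(F\!\cdot\!W^-),\quad {\rm tr}\,FFW^+W^-,\quad {\rm tr}\,FW^+FW^- .
$$

They are independent on shell [16]. The seven $M$ operators supply two further two-photon structures, denoted $\mathcal A$ and $\mathcal S$ in Appendix A. Two-photon fusion therefore sees six combinations of the fifteen couplings, and is blind to nine.

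Single dissociation has no blind direction. By (9), the matrix $\varphi_T^{ab}$ is positive definite and $\varphi_L>0$. Hence $\sigma^{(2)}_{\rm SD}$ vanishes only if the $\gamma\gamma$, $\gamma Z_T$ and $\gamma Z_L$ amplitudes all vanish.

The $\gamma Z_L$ amplitude (A3) contains three independent structures, so its vanishing forces $f_{M4}=f_{M5}=f_{M7}=0$. Each of the six remaining structures has a coefficient $C_W$ for $W^3W^3$ legs and a coefficient $C_B$ for $BB$ legs. Its amplitudes are proportional to

$$
\gamma\gamma:\ \ s_W^2C_W+c_W^2C_B,\qquad\qquad \gamma Z_T:\ \ s_Wc_W(C_W-C_B).
$$

Both vanish only if $C_W=C_B=0$. All fifteen couplings must then be zero, as claimed.

Along the blind direction $C_B=-s_W^2C_W/c_W^2$, the $\gamma Z_T$ amplitude is $s_WC_W/c_W$. The SD rate, divided by the PI rate for $C_W$ alone, is therefore

$$
\rho_{\rm blind}=\frac{\beta_2}{s_W^4c_W^4}. \tag{15}
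$$

The large prefactor, about 32, compensates for the small $Z$ flux.

## 4 Soft survival effects

We adopt the treatment of [3]. At low virtuality a $Y$ beam differs from a photon only by terms of order $r$, so the amplitude-level absorption applied there carries over. The $\Delta$ and $Z$ terms come from $Q\gg1$ GeV, where that treatment factorizes the absorption from the emission.

The bounds (10) and (12) need only that this factor is non-negative and the same for photon and $Z$ exchange. It may depend on $x$, $Q^2$ and flavour, since it can be absorbed in $w_q$. The bounds are therefore independent of the opacity model.

## 5 Theoretical uncertainties

Equations (5)–(8) are exact within the assumptions of Section 2.1. Evaluating the $\Delta$ terms at LO leaves their $O(\alpha_s)$ corrections uncomputed, together with their non-perturbative part at $Q\lesssim1$ GeV. Electroweak loop corrections are not included. The hadron-level veto still requires a shower, or the approximation (3).

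Equations (13)–(15) have power corrections, which grow at small $z$ and large $y$. The survival factor uncertainties of [3], 10% for SD and 50% for DD, still apply to absolute rates. An overall change of the survival factor cancels in $\rho$.

## 6 Comparison to the CMS 13 TeV analysis

CMS [2] calculate EFT weights for elastic production and apply them to all three SM components. They check the dependence of these weights on the photon spectrum. At fixed kinematics, however, the procedure also assigns the SM enhancement $\rho_{\rm SM}$ to every operator.

For $p_\perp^W\gg Q_m,M_Z$ we can bound $\rho_{\rm SM}$ using the effective boson approximation [14,18]. This states that, at leading power, the full cross section is the convolution of the boson densities with on-shell cross sections. The two-photon cross section in this limit is

$$
\frac{d\hat\sigma}{d\hat t}=\frac{2\pi\alpha^2}{\hat s^2}\left[2\left(\frac{\hat s^2}{\hat t\hat u}-1\right)^2+1\right],
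$$

where the first term comes from transverse $W$ pairs and the second from longitudinal ones.

Since $\hat s^2/\hat t\hat u\ge4$, the transverse part is at least $18/19$ of the total. It couples only to $W^3$, and so is multiplied by $\rho_W$. All other contributions are non-negative, giving $\rho_{\rm SM}\ge\frac{18}{19}\rho_W$. For $T4$–$T7$, $M2$ and $M3$ we conclude that

$$
\frac{\sigma^{(2)}_{\rm SD}\,({\rm complete})}{\sigma^{(2)}_{\rm SD}\,({\rm reweighted})}\ \le\ \frac{19}{18}\,\frac{\rho_B}{\rho_W}. \tag{16}
$$

To show the size of the effect, we evaluate (13) in a simple model. We take $z=1/2$, an up to down ratio of 2, $F_L=0$, scale-independent PDFs and a lower limit of $Q=1$ GeV. Defining

$$
L=\ln\frac{Q_m^2}{1\,{\rm GeV}^2},\qquad \ell=\ln\Big(1+\frac{Q_m^2}{M_Z^2}\Big),\qquad r_m=r(Q_m^2),
$$

the integrals give

$$
\beta_1=0.186\,\frac{\ell}{L},\qquad \beta_2=0.236\,\frac{\ell-r_m}{L},\qquad \lambda=1.06\,\frac{r_m}{L}.
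$$

| $Q_m$ [GeV] | 100 | 200 | 400 |
|---|---|---|---|
| $\sqrt{\hat s}$ at $y=0$ [TeV] | 0.9 | 1.7 | 3.4 |
| $T0$–$T3$, $M0$, $M1$ | 1.25 | 1.66 | 2.16 |
| $T4$–$T7$, $M2$, $M3$ | 0.97 | 0.95 | 0.95 |
| $M4$ | 1.12 | 1.21 | 1.31 |
| $M5$ | 1.43 | 1.63 | 1.73 |
| $M7$ | 1.77 | 2.33 | 2.85 |
| Blind direction (15) | 0.20 | 0.66 | 1.28 |
| Right-hand side of (16) | 0.82 | 0.61 | 0.46 |

**Table 1:** Angle-integrated SD factors $\rho$ in the simplified model. These are illustrative values of the closed formulae. Scaling violations at large $x$ will reduce the $Z$ terms.

The factors differ between operators by up to a factor of three, so no common weight can describe them all.

For a rough estimate of the effect on the limits, we take the EL, SD and DD fractions of [3], namely 19%, 62% and 20%. We use the last row of Table 1 for SD and its square for DD. For $Q_m=100$–$200$ GeV, the signal from the six hypercharge operators is then 0.82–0.63 of the reweighted value. Their limits, which scale as the inverse square root of the signal, would weaken by about 10–25%. A precise figure requires the experimental likelihood and realistic PDFs.

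## 7 Summary and outlook

We have recast semi-exclusive $W^+W^-$ production as a sum of finite, gauge-independent terms, eq. (7). This removes the gauge ambiguity and the transition scale of the hybrid calculation, and restores the full structure functions in the photon pole terms.

We have also extended the prediction to dimension-8 quartic operators. Their quadratic contribution is given exactly by neutral-current structure functions, and obeys the bounds (10) and (12). Single dissociation lifts all nine blind directions of photon fusion.

The replacement (8) can be made directly in an existing PI generator. This would remove the reweighting assumption for most operators. Including the full vertex in (2) would allow a simultaneous fit of all fifteen.

## Appendix A: High-energy amplitudes

Consider two transverse vectors with field strengths $h_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-k_i^\nu\epsilon_i^\mu$, and two scalars with momenta $k_3$ and $k_4$. In the centre-of-mass frame of the vectors,

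$$
X^{\nu\mu}\equiv h_1^{\beta\nu}h_{2\beta}{}^{\mu}=\tfrac12\hat s\,\epsilon_1^\nu\epsilon_2^\mu+(\epsilon_1\!\cdot\epsilon_2)\,k_1^\nu k_2^\mu .
$$

Three structures occur:

$$
\mathcal A=h_1^{\mu\nu}h_{2\mu\nu}\,k_3\!\cdot k_4,\qquad
\mathcal S=(X^{\nu\mu}+X^{\mu\nu})k_{3\mu}k_{4\nu},\qquad
\mathcal N=(X^{\nu\mu}-X^{\mu\nu})k_{3\mu}k_{4\nu}.
$$

We use $k_{3\perp}=-k_{4\perp}$ and $|\epsilon\cdot k_3|^2=\hat t\hat u/2\hat s$.

- For $J_z=0$ we have $\epsilon_1\cdot\epsilon_2=-1$, giving $|\mathcal A|=\hat s^2/2$, $\mathcal S=\mathcal A/2$ and $|\mathcal N|=\hat s|\hat t-\hat u|/4$.
- For $J_z=\pm2$ we have $\epsilon_1\cdot\epsilon_2=0$, giving $\mathcal A=\mathcal N=0$ and $|\mathcal S|=\hat t\hat u/2$.

The three structures are thus linearly independent, and their helicity sums are

$$
\sum|\mathcal A|^2=\frac{\hat s^4}{2},\qquad
\sum|\mathcal S|^2=\frac{\hat s^4+4\hat t^2\hat u^2}{8},\qquad
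\sum|\mathcal N|^2=\frac{\hat s^2(\hat t-\hat u)^2}{8}. \tag{A1}
$$

In the operators we now set $D_\mu\to\partial_\mu$ and

$$
\Phi=\begin{pmatrix}G^+\\ iG^0/\sqrt2\end{pmatrix},\qquad
\hat W=\begin{pmatrix}W^3/2&W^+/\sqrt2\\ W^-/\sqrt2&-W^3/2\end{pmatrix}.
$$

Let $(\omega,b)$ be the $W^3$ and $B$ components of a neutral vector. These are $(s_W,c_W)$ for the photon and $(c_W,-s_W)$ for the $Z$. Up to overall phases, the diagonal matrix elements give

$$
\begin{aligned}
V_1V_2\to G^+G^-:\quad&\omega_1\omega_2\left[f_{M0}\mathcal A-\left(\tfrac12f_{M1}-\tfrac14f_{M7}\right)\mathcal S\right]+b_1b_2\left[2f_{M2}\mathcal A-f_{M3}\mathcal S\right]\\
&+\tfrac12(\omega_1b_2+b_1\omega_2)\left[f_{M4}\mathcal A+f_{M5}\mathcal S\right].
\end{aligned} \tag{A2}
$$

The off-diagonal elements give

$$
VG^0\to W^\pm G^\mp:\quad\tfrac12b\left[f_{M4}\mathcal A+f_{M5}\mathcal S\right]\pm\tfrac14\,\omega f_{M7}\,\mathcal N . \tag{A3}
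$$

In (A3) the structures are crossed by $\hat s\leftrightarrow\hat t$ for one charge assignment, and by $\hat s\leftrightarrow\hat u$ for the other.

For $M4$ and $M5$, (A2) gives $V^{\gamma Z}/V^{\gamma\gamma}=(c_W^2-s_W^2)/(2s_Wc_W)$, which corresponds to $k_G$. For $M7$ it gives $c_W/s_W$, which corresponds to $k_W$.

The helicity-summed square of (A2) is weighted by $\varphi_T/4$, and that of (A3) by $\varphi_L/2$. Adding the two charge assignments and using (A1) gives (14). The integrated coefficients follow from the angular averages

$$
\langle\hat t^2\rangle=\frac{\hat s^2}{3},\qquad
\langle\hat t^4\rangle=\frac{\hat s^4}{5},\qquad
\langle\hat t^2\hat u^2\rangle=\frac{\hat s^4}{30},\qquad
\langle\hat t^2(\hat s-\hat u)^2\rangle=\frac{8\hat s^4}{15}.
$$
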